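# Maximum mass and radial stability of self-gravitating clouds of phantom generalized Chaplygin gas

Claude

*Autonomous unpublished manuscript*

The phantom generalized Chaplygin gas has been suggested as a material for massive compact objects, on the strength of a mass-radius power law that holds at low density. Here we determine the shape of the mass-radius curve in full general relativity, for every exponent α > 0 and every phantom central density. There is a sharp threshold α\* ≈ 0.694. For α ≤ α\* the mass rises monotonically to that of the de Sitter gravastar, and every cloud is linearly stable to radial perturbations. For α > α\*, which includes the simple Chaplygin gas, the mass has exactly one maximum. It exceeds the de Sitter value, and each denser cloud has exactly one growing radial mode. In addition, we couple the gas to a moving thin shell and show that the light shells proposed in earlier work are unstable, whatever their equation of state.

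The generalized Chaplygin gas (GCG) is the perfect fluid with

$$P=-\frac{A}{\rho^{\alpha}},\qquad A>0,\ \alpha>0. \tag{1}$$

The case α = 1 is the simple Chaplygin gas (SCG). With $G=c=1$, Eq. (1) singles out a density and a length,

$$\rho_\Lambda=A^{1/(1+\alpha)},\qquad R_{dS}=\left(\frac{3}{8\pi\rho_\Lambda}\right)^{1/2}. \tag{2}$$

The gas is phantom, $P+\rho<0$, when $\rho<\rho_\Lambda$. A static ball of phantom gas ends at a finite radius $R$, where its density vanishes. We call this ball a cloud and denote its mass by $M$. The borderline solution $\rho\equiv\rho_\Lambda$ is the de Sitter gravastar, with $R=2M=R_{dS}$.

In this article, we follow the clouds from zero central density up to $\rho_\Lambda$. First we find the two ends of the mass-radius curve. Then we count the growing modes of a cloud and use the count to fix the shape of the curve between its ends. Finally we let a thin shell move with the gas.

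## 1. The phantom generalized Chaplygin gas

Bilić, Tupper, and Viollier [1] (BTV) introduced phantom gravastars made of the SCG. They found $M\propto R^5$ at low density and took the de Sitter gravastar to be the heaviest member of the family. Lipscombe [2] extended the low-density law to the GCG, obtaining $M\propto R^{3+2/\alpha}$. Both papers discuss stability through the motion of a shell in a fixed interior, following Visser and Wiltshire [3]. Gorini et al. [4,5] classified the relativistic solutions and showed that the phantom ones end in a curvature singularity at finite radius. None of these works establishes the global form of the mass-radius relationship or treats pulsations of the gas.

From now on lengths are measured in units of $R_{dS}$, and densities and pressures in units of $\rho_\Lambda$. The metric is

$$ds^2=-N^2dt^2+\frac{dr^2}{y^2}+r^2d\Omega^2,\qquad y^2=1-\frac Fr,\qquad F=2m=\mu r^3,$$

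so μ is the mean density inside $r$. Put $q=-P$ and $s=1+1/\alpha$, and parametrize the phantom gas by $u>0$:

$$w=(1+u^s)^{1/s},\qquad \rho=w_u=(u/w)^{s-1},\qquad q=w/u. \tag{3}$$

Then $\rho<1<q$ and $dP=-(P+\rho)\,du/u$. In equilibrium we may therefore take $N=u$, and the Tolman-Oppenheimer-Volkoff equations become

$$F'=3\rho r^2,\qquad u'=-\frac{rK}{2y},\qquad K\equiv\frac{3w-\mu u}{y}. \tag{4}$$

Writing $D=3q-\mu$ and differentiating, we obtain

$$y'=\frac{r(\mu-3\rho)}{2y},\qquad \mu'=-\frac{3(\mu-\rho)}{r},\qquad \frac{K'}{K}=-\frac{\mu'}{D}. \tag{5}$$

Subscripts $c$ and $R$ denote central and surface values. In the variable $r^2$, the equations for $(u,\mu)$ form a Briot-Bouquet system with exponents 0 and −3/2. Near the center the regular solution is therefore unique, and analytic in $r^2$, $\rho_c$ and α (compare [6]).

Since $\mu<1$, we have $D>2$. Hence $u$, ρ and μ decrease outwards, $\mu>\rho$, and $K$ increases, with

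$$0\le\ln(K/K_c)\le(\rho_c-\mu)/2. \tag{6}$$

As $Ky>2$, this keeps $y$ away from zero. Buchdahl's variable [7], $\chi=\int_0^r r\,dr/y\ge r^2/2$, obeys $du/d\chi=-K/2$. The solution thus continues until $u=0$, which happens at a finite radius $R$ with $y_R=3/K_R>0$. Moreover,

$$\chi(R)-\chi(r)\le\frac{2u}{K}=\frac{2y}{D}. \tag{7}$$

The inequality $\mu\ge\mu_R$ gives $\chi(R)\ge R^2/(1+y_R)$. Taking $r=0$ in Eq. (7), we find

$$R^2\le\frac{2(1+y_R)}{3q_c-\rho_c}<1+y_R,\qquad 2M<(1+y_R)^{3/2}(1-y_R)<1.052. \tag{8}$$

The last bound comes from the maximum at $y_R=1/5$.

Away from the center we can use $u$ as the independent variable. With $V=r^3$,

$$\frac{dV}{du}=-\Phi,\qquad \frac{dF}{du}=-\rho\,\Phi,\qquad \Phi(V,F,u)=\frac{6(r-F)}{3w-\mu u}. \tag{9}$$

The right-hand sides are smooth in $(V,F)$ and continuous in $u$ down to $u=0$. It follows that $R$ and $M$ are smooth in $\rho_c$ and continuous in α.

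Consider first the low-density end. Equation (4) can be written as

$$\frac{d\rho^\alpha}{d(r^2)}=-\frac{3}{4y^2}\left(1-\frac\rho q\right)\left(1-\frac{\mu}{3q}\right).$$

Let $\varepsilon=\rho_c/q_c$. Both $\rho/q$ and $\mu/q$ are at most ε, and Eq. (8) gives $1-y^2\le2\varepsilon$. Hence $\rho^\alpha=\frac34(R^2-r^2)[1+O(\varepsilon)]$. With units restored,

$$M=2\pi R^3(2\pi AR^2)^{1/\alpha}B\!\left(\tfrac32,1+\tfrac1\alpha\right)[1+O(\varepsilon)], \tag{10}$$

where $B$ is the beta function. For α = 1 this is BTV's law $M=16\pi^2AR^5/15$. For other α it is the law of [2], except that the factor $\alpha^2$ multiplying $2\pi AR^2$ there should be absent.

Now let $\rho_c\to1$, so that $u_c$ and $K_c$ tend to infinity and $y_R\to0$. Equation (8) gives $\mu_R=(1-y_R^2)/R^2>1-y_R$. Thus $\mu\to1$ uniformly and $R\to1$. By Eq. (6), $K_R/K\to1$ uniformly. At any fixed $u$ we have $y\to0$, and so $r\to1$.

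The difference $\Delta=R^3-2M=\int_0^R3(1-\rho)r^2dr$ satisfies exactly

$$\frac{\Delta}{y_R^2}=\frac23\int_0^{u_c}(1-w_u)\,r\,(3w-\mu u)\left(\frac{K_R}{K}\right)^2du .$$

For α < 1, that is $s>2$, the integrand is bounded by a constant multiple of the integrable function $(1-w_u)w$. Dominated convergence and an integration by parts give

$$\frac{\Delta}{y_R^2}\to\frac23\int_0^\infty(1-w_u)(3w-u)\,du=1+2\Theta,$$

$$\Theta=\frac23\int_0^\infty(w-u)\,du=\frac13\int_0^\infty w^{1-s}du=\frac{1}{3s}B\!\left(\frac1s,1-\frac2s\right). \tag{11}$$

For α ≥ 1 the limiting integral diverges, so $\Delta/y_R^2\to\infty$ by Fatou's lemma, and we set $\Theta=\infty$. Since $R^2=1-y_R^2+\Delta/R$ and $2M=R(1-y_R^2)$, in all cases

$$\frac{R-1}{y_R^2}\to\Theta,\qquad \frac{2M-1}{y_R^2}\to\Theta-1\qquad(\rho_c\to1). \tag{12}$$

At fixed $u$, the function $w$ decreases strictly with $s$. Therefore Θ increases strictly from 1/3 to infinity as α runs from 0 to 1. The equation $\Theta=1$ has a unique root α\*:

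$$\frac{\alpha_*}{1+\alpha_*}\,B\!\left(\frac{\alpha_*}{1+\alpha_*},\frac{1-\alpha_*}{1+\alpha_*}\right)=3. \tag{13}$$

Tabulated gamma functions give $\Theta\approx0.912$ at $1/s=0.40$ and $\Theta\approx1.003$ at $1/s=0.41$, whence α\* ≈ 0.694. The mass approaches its de Sitter value from below if α < α\*, and from above if α > α\*.

## 2. Radial pulsations of the cloud

For stars of positive pressure, radial stability is governed by Chandrasekhar's equation [8] and changes at extrema of the mass. This turning point principle was proved by Hadžić and Lin [9], and for liquid stars by Hao and Xu [10]. Related numerical studies concern anisotropic gravastars [11] and Chaplygin-type stars of positive pressure [12]. A phantom cloud has negative inertia and infinite surface pressure, so it needs its own argument.

Let ξ be the radial displacement, let δ denote an Eulerian perturbation, and put $f=\delta F$. The linearized Einstein and Euler equations are

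$$f=3r^2(q-\rho)\xi,\qquad f'=3r^2w_{uu}\,\delta u,$$

$$\left(\frac{\delta N}{N}\right)'=\frac{(1-3qr^2)f}{2r^2y^4}+\frac{3r(q-\rho)}{2y^2}\frac{\delta u}{u},\qquad \left(\frac{\delta u}{u}\right)'=\left(\frac{\delta N}{N}\right)'+\frac{\partial_t^2\xi}{u^2y^2}.$$

Equations (4) and (5) give $[\ln(u/y)]'=-3r(q-\rho)/2y^2$. For time dependence $e^{-i\omega t}$ we then find $Sf'=\delta u/y$ and

$$Lf\equiv-(Sf')'+Qf=\omega^2Wf, \tag{14}$$

$$S=\frac{1}{3r^2y\,w_{uu}},\qquad Q=\frac{u-3wr^2}{2r^2y^5},\qquad W=\frac{w^{s-1}}{3r^2y^3}.$$

Here $w_{uu}=(s-1)u^{s-2}w^{1-2s}$, so $S$ and $W$ are positive. We impose regularity, $f=O(r^3)$, at the center, and conservation of the total mass, $f(R)=0$, at the surface. A cloud is called stable if every eigenvalue $\omega^2$ is positive.

Near the surface $u$ is comparable to $R-r$. Thus $1/S$, $Q$ and $W$ are integrable there, and $R$ is a regular endpoint despite the curvature singularity. Near the center, the substitution $f=rg$ gives the usual $l=1$ radial operator. The spectrum is therefore discrete and bounded below. By Sturm's oscillation theorem [13], the number of negative eigenvalues equals the number of zeros in $(0,R)$ of the regular solution of $Lf=0$.

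That solution is $f_0=\partial F/\partial\rho_c$ at fixed $r$, which behaves as $r^3$ near the center. Let a dot denote $\partial/\partial\rho_c$ at fixed $u$, and put $\Psi=K/6ry^2$. Then

$$f_0=\dot F-\rho\dot V,\qquad Sf_0'=\Psi\dot V,\qquad f_0(R)=2\dot M. \tag{15}$$

To locate the zeros of $f_0$, we compare it with the functions

$$\phi_k=k-F-\rho Z,\qquad Z=k^3-r^3,\qquad k\ge0.$$

We have $\phi_k'=-\rho'Z$, or $S\phi_k'=\Psi Z$. Thus $\phi_k$ increases for $r<k$, decreases for $r>k$, and ends at $\phi_k(R)=k-2M$. From Eq. (5),

$$\frac{2r^2y^5}{u}(S\phi_k')'=(\mu-\rho)Zy^2-D\left[r^3y^2+\tfrac13Z(1-3\rho r^2)\right].$$

Also $2r^2y^5Q/u=y^2-Dr^2$ and $\phi_k=k(1-\mu k^2)+(\mu-\rho)Z$. When these are combined, the local density cancels and leaves

$$\frac{2r^2y^5}{u}\,L\phi_k=k(1-\mu k^2)\,y^2+\frac D3\,(r-k)^2(2r+k). \tag{16}$$

In particular, $L\phi_k>0$ wherever $\mu k^2<1$. The Wronskian $\Omega_k=S(\phi_kf_0'-f_0\phi_k')$ satisfies

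$$\Omega_k'=f_0\,L\phi_k,\qquad \Omega_k=\Psi\left[k(1-\mu k^2)\dot V-Zr^3\dot\mu\right]. \tag{17}$$

Let $\ell=\rho_c^{-1/2}>1$. For $k=0$ and $k=\ell$ we have $\phi_k=O(r^2)$ at the center, so $\Omega_k(0)=0$. Consequently,

$$\Omega_0>0\quad\text{and}\quad\Omega_\ell>0\quad\text{up to and including the first zero of } f_0. \tag{18}$$

Suppose that $f_0$ has a first zero $r_1\in(0,R]$, and mark values there with a subscript 1. Since $Sf_0'<0$ at $r_1$, Eq. (18) forces $\phi_\ell(r_1)<0$. But $\phi_\ell$ starts at zero and increases until $r=\ell$. Hence $r_1>\ell$ and $\phi_\ell(R)<0$, which means $2M>\ell$.

Two estimates follow. First, $\phi_\ell(r_1)<0$ implies

$$\rho_1(r_1^3-\ell^3)<F_1-\ell<r_1-\ell,$$

so $\rho_1<\rho_c/3$. Second, $2M>1$ and Eq. (8) require $y_R<0.44$, so $R<1.2<1.2\,r_1$.

We now show that there is no second zero. Assume $r_1<R$. By Eq. (7) and $D>2\rho_c$, the range of χ beyond $r_1$ is at most $y_1/\rho_c$. On this range $dy/d\chi\le\rho_c/2$ and $dF/d\chi=3\rho ry$. Integrating,

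$$2M-F_1\le3\rho_1R\cdot\frac{5y_1^2}{4\rho_c}<\frac32\,r_1y_1^2.$$

Choose $k=\mu_1^{-1/2}=r_1(1-y_1^2)^{-1/2}$. Then $k-F_1\ge\frac32r_1y_1^2$, so $\phi_k(R)=k-2M>0$. In addition, $\phi_k(r_1)=(\mu_1-\rho_1)(k^3-r_1^3)>0$. Because $\phi_k$ has no interior minimum, it is positive on all of $[r_1,R]$. Moreover $L\phi_k>0$ for $r>r_1$.

Now $\Omega_k(r_1)<0$, and $\Omega_k$ decreases as long as $f_0<0$. At a second zero we would have $\Omega_k=\phi_kSf_0'>0$, a contradiction. So $f_0$ has at most one zero in $(0,R]$. Together with $f_0(R)=2\dot M$, this proves the following.

**Proposition 1.** *If $\dot M>0$, the cloud is stable. If $\dot M=0$, its lowest eigenvalue is zero. If $\dot M<0$, it has exactly one growing radial mode. Whenever $\dot M\ge0$, the function $f_0$ is positive on $(0,R)$.*

A rigid wall at $r=a<R$ imposes $f(a)=0$. A cloud with $\dot M\ge0$ is therefore also stable when it is cut off by such a wall, which removes the singularity.

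## 3. The mass-radius relationship

We next show that the curve $(R^3,2M)$ always bends the same way while $\dot M\ge0$. Its bending is measured by the surface value of

$$\Sigma=\dot V\ddot F-\dot F\ddot V.$$

Differentiating Eq. (9) once and twice with respect to $\rho_c$ gives

$$\frac{d\Sigma}{du}=-(\Phi_V+\rho\Phi_F)\Sigma+f_0\Phi_2,\qquad \Phi_2=\Phi_{VV}\dot V^2+2\Phi_{VF}\dot V\dot F+\Phi_{FF}\dot F^2.$$

Observe that $\Psi=1/(y\Phi)$ and $d\ln y/du=(3\rho-\mu)/Ky=-\partial_u\ln\Phi$. Hence $d\ln\Psi/du=\Phi_V+\rho\Phi_F$, and

$$\frac{d}{du}(\Psi\Sigma)=\Psi f_0\Phi_2. \tag{19}$$

Near the center, $r^2$ and μ are smooth functions of $(u,\rho_c)$. This gives $\dot V=O(r)$ and $\ddot V=O(1/r)$, so that

$$\Sigma=2\dot\mu\dot V^2+V\ddot\mu\dot V-V\dot\mu\ddot V=O(r^2).$$

Since $\Psi=O(1/r)$, the product ΨΣ vanishes at the center.

To evaluate $\Phi_2$, write $\Phi=6(r-F)/uD$ and differentiate along the straight line through $(V,F)$ with direction $(\dot V,\dot F)$. Along this line, $r-F$ has first derivative $(1-3\mu r^2)\dot r-r^3\dot\mu$ and second derivative $-2\dot r^2/r$. The corresponding derivatives of μ are $\dot\mu$ and $-6\dot\mu\dot r/r$. With $\nu=r\dot\mu/D$, the result is

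$$\Phi_2=-\frac{12}{ruD}\left[(\dot r+\nu)^2+(3qr^2-2)\,\nu^2\right]. \tag{20}$$

Assume that $\dot M\ge0$, so that Eq. (18) holds throughout the cloud. As $\Omega_0=\Psi r^6\dot\mu$, we have $\dot\mu>0$ and $\nu>0$. The bracket in Eq. (20) is then positive wherever $3qr^2>2$.

At the remaining points $r^2<2\ell^2/3$. There the inequality $\Omega_\ell>0$ reads

$$3(\rho_c-\mu)\,\dot r>\left(1-\frac{r^3}{\ell^3}\right)r\dot\mu .$$

Because $0<3(\rho_c-\mu)<D$, it follows that

$$\dot r+\nu>\left[2-(2/3)^{3/2}\right]\nu>\sqrt2\,\nu .$$

The bracket is positive at these points too.

Thus $\Phi_2<0$ everywhere. By Eq. (19), ΨΣ grows from zero as $u$ falls from $u_c$ to 0. At the surface, where $V=R^3$,

$$\dot V\ddot M-\dot M\ddot V>0\qquad\text{whenever }\dot M\ge0. \tag{21}$$

At a critical point of the mass, $f_0$ falls to zero at $R$, so $\dot V<0$ by Eq. (15). Equation (21) then gives $\ddot M<0$. Every critical point is therefore a nondegenerate maximum, and there can be at most one. The mass starts from zero, so it either increases throughout or rises to a single maximum and then decreases.

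Equation (12) decides between these alternatives:

- For α < α\*, $2M$ tends to 1 from below, which rules out a final decrease.
- For α > α\*, $2M$ tends to 1 from above, so the maximum exists.
- For α = α\*, continuity in α gives $2M\le1$ at every $\rho_c$. A maximum would have to exceed the limit 1, so there is none.

The radius can be treated in the same way. If $\dot V=0$ at a stable cloud, Eq. (21) gives $\ddot V<0$. Hence $R$ has at most one critical point on the stable branch. For α ≤ α\* it has one, because $R$ starts from zero and tends to 1 from above. For α > α\* it has one, because $\dot R<0$ and $R>2M>1$ at the maximum mass.

Finally, $\dot\mu>0$ at the surface shows that $M/R^3$ increases along the stable branch. So does $M/R=(M/R^3)^{1/3}M^{2/3}$. Restoring units and using Proposition 1, we arrive at our main result.

**Theorem.** *Let $\rho_c$ range over $(0,\rho_\Lambda)$, and let α\* ≈ 0.694 be the root of Eq. (13).*

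*(i) If 0 < α ≤ α\*, then $dM/d\rho_c>0$ throughout. Each mass in $(0,R_{dS}/2)$ belongs to exactly one cloud, and every cloud is radially stable.*

*(ii) If α > α\*, then $M$ has exactly one critical point. It is a nondegenerate maximum, with*

$$R_{dS}<2M_{\max}<1.052\,R_{dS}.$$

*All less dense clouds are radially stable. Each denser cloud has exactly one growing radial mode, and the masses of these clouds decrease to $R_{dS}/2$.*

*(iii) For every α, both $M/R^3$ and $M/R$ increase strictly along the stable branch. On that branch the radius has exactly one critical point, a maximum greater than $R_{dS}$.*

The SCG falls under case (ii). The de Sitter gravastar is thus not the heaviest member of BTV's family, and the clouds closest to it are unstable.

## 4. Clouds bounded by a thin shell

In [1,2] the cloud is cut at a radius $a$ just below $R$ and joined through a thin shell to a Schwarzschild exterior. We now let the shell move with the gas. Let it have surface density $\sigma>0$ and surface pressure $\Pi(\sigma)$, and let the exterior mass be $M_+$. Israel's conditions [14], with τ the shell's proper time, are

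$$Y_--Y_+=4\pi\sigma a,\qquad \frac{a_{\tau\tau}+M_+/a^2}{Y_+}-\frac{a_{\tau\tau}+F/2a^2-3aq/2}{Y_-}=4\pi(\sigma+2\Pi).$$

Here $Y_-^2=1-F/a+a_\tau^2$ and $Y_+^2=1-2M_+/a+a_\tau^2$. In equilibrium $Y_-=y$ and $Y_+=y_+\equiv y-4\pi a\sigma>0$. The second condition then shows that $\sigma+2\Pi>0$.

Linearize the second condition. We have $a_{\tau\tau}=-\omega^2\xi/u^2$ and $\delta q=-(q-\rho)ySf'/u$. Every other variation is a real multiple of ξ that does not depend on ω. In particular, σ changes by $-2(\sigma+\Pi)\xi/a$. The boundary condition for Eq. (14) at $r=a$ becomes

$$Sf'+(\kappa+\beta\omega^2)f=0,\qquad \beta=\frac{8\pi\sigma}{9a^2y\,y_+u\,(q-\rho)^2}>0. \tag{22}$$

The real constant κ is a nonconstant affine function of $d\Pi/d\sigma$. The sign of the $\omega^2$ term is opposite to that for an ordinary fluid, because the gas and the shell have inertia of opposite signs.

Let $f_\lambda$ be the regular solution of Eq. (14) with $\omega^2=\lambda$, and define

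$$H(\lambda)=-\frac1\beta\left(\frac{Sf_\lambda'}{f_\lambda}\bigg|_{r=a}+\kappa\right),\qquad J(\lambda)=\frac{\int_0^aW|f_\lambda|^2dr}{|f_\lambda(a)|^2}.$$

The modes are the fixed points of the meromorphic function $H$. Green's identity gives $\operatorname{Im}H=(J/\beta)\operatorname{Im}\lambda$, and $H'=J/\beta$ for real λ.

Below the lowest rigid-wall eigenvalue, $Sf_\lambda'/f_\lambda$ is the minimum of $\int_0^a[Sf'^2+(Q-\lambda W)f^2]\,dr$ subject to $f(a)=1$. Hence $H$ is convex there. Trial functions concentrated near $a$ show that $H=o(|\lambda|)$ as $\lambda\to-\infty$. The Herglotz representation of $H$ therefore has no linear term.

The Denjoy-Wolff theorem [15] states that a holomorphic self-map of the upper half-plane, other than the identity, has either an interior fixed point or a boundary fixed point with angular derivative at most 1, but not both. The absence of a linear term excludes the point at infinity. So exactly one of the following holds:

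- (a) There is a mode with nonreal λ, which grows.
- (b) There is a mode with real λ and $J(\lambda)\le\beta$.

Take $d=R-a$ small, and let $C$ denote constants that depend only on the cloud. On $[a-d,a]$ we have $|(\ln S)'|\le C/d$, while $W$ and $-Q$ are positive with bounded logarithmic derivatives. In the variable $z=\int dr/S$ this interval has some length $T$. For $\lambda\ge0$, Eq. (14) reads

$$f_{zz}+Uf=0,\qquad U=S(\lambda W-Q)>0,\qquad |U_z|\le CU/T,$$

uniformly in λ.

The function $E=f^2+f_z^2/(U+T^{-2})$ obeys $|E_z|\le CE/T$, so $E\ge f(a)^2/C$ on the interval. Let θ be a cutoff that vanishes at both ends and equals 1 on the middle half, with $0\le\theta\le1$ and $|\theta_z|\le C/T$. Multiplying the equation by $\theta^2f$ and integrating gives

$$\int\theta^2f_z^2\,dz\le\int(2U+4\theta_z^2)f^2dz.$$

Since $U$ varies by a bounded factor,

$$Tf(a)^2\le C\int\theta^2E\,dz\le C\int f^2dz .$$

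Thus $J(\lambda)\ge d/C$ for all $\lambda\ge0$. On the other hand, Eq. (22) gives $\beta\le C\sigma d/y_+$. If $\sigma/y_+$ is small enough, a mode of type (b) must have $\lambda<0$, and so it also grows.

A heavy shell behaves differently. Suppose that $\dot M\ge0$, so that the rigid-wall eigenvalues are positive. As σ approaches $y/4\pi a$ we have $\beta\to\infty$, and eventually $\beta>J(0)$. Choose a small $\lambda_0>0$ with $J(\lambda_0)<\beta$, and choose $d\Pi/d\sigma$ so that $H(\lambda_0)=\lambda_0$. Then (b) holds, and there are no nonreal modes. By convexity $H'<1$ on $(-\infty,\lambda_0]$, so there are no modes below $\lambda_0$ either.

**Proposition 2.** *If a cloud is cut sufficiently close to its surface and $\sigma/y_+$ is sufficiently small, it has a growing radial mode for every equation of state of the shell. If $\dot M\ge0$, then at any $a<R$ a sufficiently heavy shell with suitable $d\Pi/d\sigma$ makes every $\omega^2$ real and positive.*

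The shells of [1,2] have $M_+=M$, so that $\sigma\to0$ and $y_+\to y_R>0$ as $a\to R$. They fall under the first statement.

## 5. Conclusions

We have determined the form of the relativistic mass-radius relationship of phantom GCG clouds over the whole range of central densities. The power law of [1,2] describes only its low-density end. Along the stable branch the mean density keeps increasing, while the radius overshoots $R_{dS}$ and turns back. Whether the mass also overshoots is decided by the exponent α\* of Eq. (13). At or below α\* all clouds are radially stable. Above it there is a single maximum mass, at which stability is lost. No cloud exceeds the de Sitter mass by as much as 5.2 percent.

We have also found that a light shell moving with the gas destabilizes the cloud, although a heavy one need not. All of these stability statements concern linear radial modes. We have not treated nonradial perturbations or shown that the stabilizing shells can have subluminal sound speed. The gas itself is superluminal near the surface, as noted in [5].

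---

[1] N. Bilić, G.B. Tupper, and R.D. Viollier, JCAP **02**, 013 (2006), astro-ph/0503427.

[2] T.C. Lipscombe, arXiv:0812.1502 (2008).

[3] M. Visser and D.L. Wiltshire, Class. Quantum Grav. **21**, 1135 (2004).

[4] V. Gorini, U. Moschella, A.Yu. Kamenshchik, V. Pasquier, and A.A. Starobinsky, Phys. Rev. D **78**, 064064 (2008).

[5] V. Gorini, A.Yu. Kamenshchik, U. Moschella, O.F. Piattella, and A.A. Starobinsky, arXiv:0909.0866 (2009).

[6] A.D. Rendall and B.G. Schmidt, Class. Quantum Grav. **8**, 985 (1991).

[7] H.A. Buchdahl, Phys. Rev. **116**, 1027 (1959).

[8] S. Chandrasekhar, Astrophys. J. **140**, 417 (1964).

[9] M. Hadžić and Z. Lin, arXiv:2006.09749 (2020).

[10] Z. Hao and J. Xu, arXiv:2610.32138 (2026).

[11] D. Horvat, S. Ilijić, and A. Marunović, arXiv:1104.3537 (2011).

[12] J.M.Z. Pretel, Eur. Phys. J. C **83**, 26 (2023).

[13] J. Weidmann, *Spectral Theory of Ordinary Differential Operators* (Springer, 1987).

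[14] W. Israel, Nuovo Cimento B **44**, 1 (1966); erratum **48**, 463 (1967).

[15] J.H. Shapiro, *Composition Operators and Classical Function Theory* (Springer, 1993), Chap. 5.
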